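\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Isom}{Isom}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures for piecewise isometries]{Invariant probability measures and time averages for piecewise isometries}
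\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piecewise isometry, invariant measure, historic behaviour}
\subjclass[2020]{37A05, 37C40, 37C83}

\begin{abstract}
We show that a piecewise isometry with finitely many polygonal pieces need not preserve any probability measure, which answers a question of Kryzhevich. Two triangles on the torus, each moved by a translation, are enough. We also construct a piecewise translation for which no orbit has an asymptotic distribution. On a suitable partition of the torus, a positive measure set of isometries gives maps with no invariant probability measure and with divergent time averages almost everywhere. In the opposite direction, we prove generic existence theorems in every dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A piecewise isometry cuts its phase space into finitely many pieces and moves each of them rigidly. If the images fit together again, as in an interval exchange, then Lebesgue measure is preserved. In general they overlap, and the dynamics may concentrate on a set of zero volume even though no branch contracts.

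Such maps model digital filters, sigma-delta modulators, error diffusion and herding algorithms; see the references in \cite{Kr,Vo}. The non-invertible theory began in dimension one with Boshernitzan and Kornfeld \cite{BK}. In higher dimensions there are results on symbolic dynamics \cite{Go}, on entropy \cite{Bu}, on invariant densities \cite{ZL} and on attractors \cite{Vo}. Yet the first question of ergodic theory, whether an invariant probability measure exists, is not answered by the Krylov-Bogolyubov Theorem \cite{KB}, because the maps are discontinuous.

In dimension one, Pires \cite{Pi} obtained invariant measures for piecewise continuous maps without connections, and Kryzhevich \cite{Kr} obtained them for all interval translation maps. Kryzhevich left it as an open question whether every piecewise isometry, or at least every piecewise translation, has one. He pointed out that the answer is positive for $d+1$ rationally independent translations in $\R^d$, where the attractor has positive volume; see also \cite{Vo}. Blank \cite{Bl} gave counterexamples with infinitely many pieces. He also stated an existence theorem for finite partitions of the torus, which we discuss after Theorem~\ref{the.A}.

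We answer the question in the negative. In our examples an orbit moves horizontally, following a rotation, until it meets a gate that sends it to another height. Every height has a gate, so no orbit stays at one height forever. But the gates become narrow just above a certain line, and the time spent waiting for them is too long for a probability measure to be invariant.

The same delays can destroy time averages. Orbits without an asymptotic distribution were called \emph{historic} by Ruelle and Takens \cite{Ru,Ta}, and Takens asked whether they can occupy positive volume persistently; see \cite{KiS} for surface diffeomorphisms. We show that for piecewise isometries they do so on a set of parameters of positive measure. Here we use the fact that one close approach to a singularity may account for a definite part of a non-integrable ergodic sum over a rotation. This mechanism was exploited for torus flows with stopping points by Andersson and Guih\'eneuf \cite{AG} and by Kanigowski and Schindler \cite{KaS}.

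\subsection{Piecewise isometries}
We call a bounded subset of $\R^d$ \emph{polyhedral} if it is a nonempty finite Boolean combination of half-spaces and is contained in the closure of its interior. A polyhedral subset of $\T^d=\R^d/\Z^d$ is the projection of such a set. Polyhedral sets need not be connected.

Let $X$ be either $\T^d$ or a compact polyhedral subset of $\R^d$. Take a partition of $X$ into polyhedral \emph{pieces} $X_1,\dots,X_m$, and isometries $g_1,\dots,g_m$ of $\T^d$ or of $\R^d$, respectively, with $g_i(X_i)\subset X$. The associated \emph{piecewise isometry} is the Borel map $T:X\to X$ given by
$$T(z)=g_i(z)\quad\text{for } z\in X_i.$$
It is a \emph{piecewise translation} if all the $g_i$ are translations. We denote by $D$ the union of the boundaries of the pieces, taken in $\T^d$ or $\R^d$. We fix finitely many affine hyperplanes of $\R^d$, called \emph{walls}, whose union contains $D$ (after projection, if $X=\T^d$).

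A point is \emph{regular} if its forward orbit avoids $D$. As preimages under $T$ of Lebesgue null sets are null, almost every point is regular. When we speak of almost every tuple $(g_1,\dots,g_m)$, we refer to Haar measure.

\subsection{Invariant measures and time averages}
A Borel probability measure $\mu$ on $X$ is \emph{invariant} if $\mu(T^{-1}A)=\mu(A)$ for all Borel sets $A$. A point $z$ is \emph{historic} if the averages
$$\frac1n\sum_{i=0}^{n-1}\varphi(T^iz)$$
diverge for some continuous function $\varphi:X\to\R$. By Birkhoff's Ergodic Theorem and the separability of $C(X)$, the historic points form a null set for every invariant probability measure.

\subsection{Statement of results}
Identify $\T^2$ with $(0,1]^2$ and consider the triangle $\Delta=\{0<x\le y\le1\}$, whose complement is also a triangle. Define, modulo $1$,
$$
T_{\alpha,\beta}(x,y)=
\begin{cases}
(x+\alpha,\,y+\beta),&\text{if }(x,y)\in\Delta;\\
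(x+\alpha,\,y),&\text{otherwise.}
\end{cases}
$$

\begin{maintheorem}\label{the.A}
For every irrational $\beta$ and Lebesgue almost every $\alpha$, the map $T_{\alpha,\beta}$ has no invariant probability measure. The same holds whenever $\alpha$ and $\beta$ are irrational, the partial quotients of $\beta$ are bounded and those of $\alpha$ are not; for instance, when $\alpha=e$ and $\beta=\sqrt2$.
\end{maintheorem}

Theorem 3.1 of \cite{Bl}, in the version dated September 2, 2021, asserts that an invariant probability measure exists whenever the torus is divided into finitely many convex pieces, each moved by an isometry of the whole torus. The maps $T_{\alpha,\beta}$ are of this kind, so that assertion does not hold as stated.

The second result gives a stronger failure of the ergodic theorem.

\begin{maintheorem}\label{the.B}
There is a piecewise translation of $\T^2$ with two pieces, one of them a union of three triangles, for which every point is historic.
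\end{maintheorem}

In both theorems one translation is exactly parallel to a wall. The next result needs no exact relation between the parameters of the isometries.

\begin{maintheorem}\label{the.C}
There are a polyhedral partition $X_1,\dots,X_m$ of $\T^2$ and a nonempty open set $\mathcal U\subset\Isom(\T^2)^m$ such that, for almost every $(g_1,\dots,g_m)\in\mathcal U$, the associated piecewise isometry has no invariant probability measure and Lebesgue almost every point is historic.
\end{maintheorem}

One cannot ask for this on a whole open set. Indeed, the tuples with rational translation parts are dense, and each of them generates a finite group. The proof of Theorem~\ref{the.C} also settles the Euclidean form of the question.

\begin{maincorollary}\label{co.D}
For each $d\ge2$ there is a piecewise translation of a compact box in $\R^d$ which has no invariant probability measure and for which Lebesgue almost every point is historic.
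\end{maincorollary}

\begin{remark}
By our definition, each point of $D$ moves together with an adjacent piece. Redefining a map on $D$ can of course create an invariant measure, for example at a fixed point. For the maps above, however, no such change produces an invariant probability measure with $\mu(D)=0$, since that measure would be invariant for the original map. Nor does it affect the regular orbits. Thus the almost everywhere divergence of time averages is independent of boundary conventions.
\end{remark}

Our last result describes general situations in which invariant measures do exist. In the Euclidean case it concerns only tuples with $g_i(X_i)\subset X$.

\begin{maintheorem}\label{the.E}
Fix a polyhedral partition of $X$. The associated piecewise isometry has an invariant probability measure $\mu$ with $\mu(D)=0$ in each of the following cases:
\begin{enumerate}
\item for almost every tuple of translations;
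\item if $X\subset\R^d$, for almost every tuple of orientation preserving isometries;
\item if $X=\T^d$, for every tuple of isometries, provided that no wall is parallel to a vector in a certain countable subset of $\R^d\setminus\{0\}$ which depends only on the tuple;
\item if $d=1$, for every tuple of isometries.
\end{enumerate}
\end{maintheorem}

Item (1) shows that Theorem~\ref{the.C} cannot be achieved with translations alone. Item (4) is due to Kryzhevich \cite{Kr} in the orientation preserving case. We include it because it shows that the dimension in Theorem~\ref{the.A}, like the number of pieces, is the least possible.

\subsection{Overview}
Section~\ref{se.examples} deals with the maps $T_{\alpha,\beta}$ and contains the proof of Theorem~\ref{the.A}. In Section~\ref{se.historic} we give a criterion for an orbit to be historic and prove Theorem~\ref{the.B}. In Section~\ref{se.persistence} we study a family of maps of a rectangle, from which we deduce Corollary~\ref{co.D} and Theorem~\ref{the.C}. Theorem~\ref{the.E} is proved in Section~\ref{se.ipm}, independently of the other sections.

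\section{Examples with two triangles}\label{se.examples}

We begin with some facts on rotations. Write $\|t\|$ for the distance from $t$ to $\Z$. Given an irrational $\theta$ and $0<\epsilon\le1$, let $\Phi_\theta(\epsilon)$ be the least $N$ such that any $N$ consecutive points of an orbit of the rotation by $\theta$ meet every arc of length $\epsilon$. This is a non-increasing function of $\epsilon$. The convergents $p_j/q_j$ of $\theta$, with $q_0=1$, have the following properties:
\begin{enumerate}
\item[(R1)] $|q_j\theta-p_j|<1/q_{j+1}$, and $\|k\theta\|\ge\|q_{j-1}\theta\|$ for $0<k<q_j$.
\item[(R2)] If $\epsilon\ge 2/q_j$, then $\Phi_\theta(\epsilon)\le q_j$.
\end{enumerate}
The first is classical; see \cite[Chapter I]{Ca}. For the second, note that for $0\le n<q_j$ the point $n\theta$ lies at distance less than $1/q_j$ from $np_j/q_j$, always on the same side. So the gaps between these $q_j$ points are shorter than $2/q_j$.

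\begin{example}[Two triangles with an invariant probability measure]
Let $\alpha=p/q$ in lowest terms and $0<y<1/q$. Then $\{(i/q,y):1\le i\le q\}$ avoids $\Delta$ and is a periodic orbit of $T_{\alpha,\beta}$. As $q\to\infty$, the invariant measures on these orbits converge to the length measure on the circle $y=1$. This circle lies in $\Delta$, and so it is disjoint from its image when $\beta\notin\Z$. Hence invariance can be lost in a limit of rational approximations.
\end{example}

\begin{lemma}\label{le.triangle}
Let $\alpha$ and $\beta$ be irrational. Assume that for every integer $M\ge2$ there are a denominator $Q$ of a convergent of $\beta$ and an integer $q$ such that
\begin{equation}\label{eq.dioph}
1\le q\le \frac QM\quad\text{and}\quad \|q\alpha\|<\frac1{M^2Q}.
\end{equation}
Then $T=T_{\alpha,\beta}$ has no invariant probability measure.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is such a measure. Its first marginal is invariant under the rotation by $\alpha$, so it is Lebesgue measure. We claim that $\mu(\Delta)=0$.

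Given $M$, take $Q$ and $q$ as in \eqref{eq.dioph}. Put $\epsilon=2/Q$, $N=MQ$ and
$$E=\{x\in\T^1: x+n\alpha\in(0,\epsilon]\text{ for some }0\le n<N\}.$$
Grouping the values of $n$ by their residue modulo $q$, we cover $E$ by $q$ arcs of length at most $\epsilon+(N/q)\|q\alpha\|$. Therefore
$$\Leb(E)\le q\epsilon+N\|q\alpha\|\le 3/M.$$

Now take $(x,y)$ with $x\notin E$. After $k$ visits to $\Delta$, its orbit is at height $y+k\beta$. By (R2), this height belongs to $(0,\epsilon]$ for some $0\le k<Q$. A visit to $\Delta$ at such a height requires the first coordinate to be in $(0,\epsilon]$, and this does not happen before time $N$. So fewer than $Q$ of the first $N$ points of the orbit lie in $\Delta$. By invariance,
$$\mu(\Delta)=\int\frac1N\sum_{n=0}^{N-1}1_\Delta\circ T^n\,d\mu\le \Leb(E)+\frac QN\le\frac4M.$$
As $M$ is arbitrary, the claim follows.

Consequently $T$ agrees $\mu$-almost everywhere with the translation by $(\alpha,0)$, which must then preserve $\mu$. Since $\alpha$ is irrational, all horizontal translations preserve $\mu$. Averaging over them gives $\mu(\Delta)=\int y\,d\mu$. This integral is positive because $y\in(0,1]$, and we have a contradiction.
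\end{proof}

Let us deduce Theorem~\ref{the.A}. Fix an irrational $\beta$ and $M\ge2$, and let $W$ be the set of those $\alpha$ which satisfy \eqref{eq.dioph} for some $Q$ and $q$. For each $Q$, the set $W$ contains the open intervals of radius $1/(MQ^2)$ about the reduced fractions with denominator at most $Q/M$. These intervals are disjoint, since their centres are at least $M^2/Q^2$ apart. By the equidistribution of Farey fractions, the number of centres in a fixed interval $J$ is asymptotic to $3\pi^{-2}(Q/M)^2\Leb(J)$ as $Q\to\infty$. Hence
$$\Leb(W\cap J)\ge 6\pi^{-2}M^{-3}\Leb(J)$$
for every interval $J$. By the Lebesgue Density Theorem, $W$ has full measure. Intersecting over $M$ proves the first assertion.

For the second, let $C$ bound the ratios of consecutive denominators of $\beta$. As $\alpha$ has unbounded partial quotients, for each $M$ there is $q\ge1$ with $q\|q\alpha\|<1/(CM^3)$. The least denominator $Q\ge Mq$ of $\beta$ satisfies $Q\le CMq$, and \eqref{eq.dioph} holds. This completes the proof of Theorem~\ref{the.A}.

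\section{Historic orbits}\label{se.historic}

We say that the orbit of $z$ \emph{lingers} in a set $A$ if there are $\delta>0$ and arbitrarily large integers $t$ such that $T^nz\in A$ for all $t\le n<(1+\delta)t$. This property is not affected by discarding an initial part of the orbit.

\begin{lemma}\label{le.linger}
If the orbit of $z$ lingers in each of two disjoint compact sets, then $z$ is historic.
\end{lemma}

\begin{proof}
Take a continuous $\varphi$ equal to $0$ on one set and to $1$ on the other. Suppose that its averages along the orbit converge to $L$. Then, for any fixed $\delta>0$, its averages over $t\le n<(1+\delta)t$ also converge to $L$ as $t\to\infty$. This gives both $L=0$ and $L=1$.
\end{proof}

We now define the map of Theorem~\ref{the.B}. Let $\beta=[0;100,100,\dots]$, so that $\beta^2+100\beta=1$ and $\beta<1/100$. The denominators $Q_n$ of its convergents satisfy $Q_n\beta\equiv(-1)^n\beta^{n+1}$ modulo $1$. Since the partial quotients are bounded, there is $C_0$ such that
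\begin{equation}\label{eq.bounded}
\|k\beta\|\ge\frac1{C_0k}\quad\text{and}\quad\Phi_\beta(\epsilon)\le\frac{C_0}\epsilon,\qquad\text{for all $k\ge1$ and $0<\epsilon\le1$.}
\end{equation}
Choose $\alpha=[0;a_1,a_2,\dots]$ whose denominators satisfy, for every $j\ge1$,
\begin{equation}\label{eq.alpha}
q_j\text{ is odd},\qquad q_{j+1}\ge q_j^2,\qquad 3\le q_j\beta^{n_j}\le12\ \text{ for some odd }n_j\ge1.
\end{equation}
To do so, start with an odd $q_1=a_1\in[3/\beta,12/\beta]$. Given $q_{j-1}$ and $q_j$, the numbers $aq_j+q_{j-1}$ with $a$ positive and even form an arithmetic progression of odd integers. It meets $[3\beta^{-n},12\beta^{-n}]$ for all large $n$, and this provides $q_{j+1}$.

Let $P\subset(0,1]^2$ be the union of three triangles whose slice at height $y$ is
$$
P_y=
\begin{cases}
(0,\,y],&\text{if }0<y\le\beta;\\
(\frac12,\,\frac12+y-\beta],&\text{if }\beta<y\le2\beta;\\
(0,\,y-2\beta],&\text{if }2\beta<y\le1.
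\end{cases}
$$
Let $T$ be the translation by $(\alpha,\beta)$ on $P$ and by $(\alpha,0)$ on $\T^2\setminus P$.

Fix an arbitrary point $(x,y)$. For $k\in\Z$, let $y_k\in(0,1]$ represent $y+k\beta$. Every slice $P_y$ has positive length $|P_y|$, so the orbit passes successively through the heights $y_0,y_1,\dots$ Let $\tau_k\ge1$ be the number of its points at height $y_k$. Only the last of them is in $P$, whence
\begin{equation}\label{eq.upper}
\tau_k\le\Phi_\alpha(|P_{y_k}|).
\end{equation}

\begin{lemma}\label{le.long}
If $j\ge1$, $k\ge0$ and $y_k\le1/(4q_j)$, then $\tau_{k+1}$ and $\tau_{k+2}$ are at least $q_{j+1}/4$.
\end{lemma}

\begin{proof}
We have $y_k<\beta$, so the slices at heights $y_k$, $y_{k+1}$ and $y_{k+2}$ are
$$(0,y_k],\qquad \tfrac12+(0,y_k]\qquad\text{and}\qquad(0,y_k].$$
Let $\tau$ be $\tau_{k+1}$ or $\tau_{k+2}$. Comparing two consecutive visits to $P$ gives $\|\tau\alpha-\frac12\|\le1/(4q_j)$. On the other hand, $\|\tau p_j/q_j-\frac12\|\ge1/(2q_j)$ because $q_j$ is odd. By (R1),
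$$\frac1{4q_j}\le\tau\left|\alpha-\frac{p_j}{q_j}\right|\le\frac{\tau}{q_jq_{j+1}},$$
which is the required bound.
\end{proof}

To compare these stays with the time already elapsed, define
$$k_j=\min\{k\ge0: y_k\le1/(4q_j)\}.$$
This sequence is non-decreasing and tends to infinity, and $k_j\le4C_0q_j$ by \eqref{eq.bounded}. We call $j$ \emph{good} if $y_{k_j}\ge2/q_{j+1}$.

\begin{lemma}\label{le.good}
There are infinitely many good indices.
\end{lemma}

\begin{proof}
There are infinitely many $j\ge1$ with $k_{j+1}>k_j$. We show that, if such a $j$ is not good, then $j+1$ is. Put $q=q_{j+1}$ and $n=n_{j+1}$. Our assumptions give
$$\frac1{4q}<y_{k_j}<\frac2q,$$
while \eqref{eq.alpha} gives $\beta^n>2/q$ and $\beta^{n+1}<1/(8q)$.

Consider any $k$ with $1/(4q)<y_k<2/q$. For $0<i<Q_n$ we have $\|i\beta\|\ge\beta^n$ by (R1), so $y_{k+i}\notin(0,2/q)$. Since $n$ is odd,
$$y_{k+Q_n}=y_k-\beta^{n+1}>\frac1{8q}.$$
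Thus, starting at $k_j$, the successive heights in $(0,2/q)$ decrease by steps of $\beta^{n+1}$ until they enter $(0,1/(4q)]$. It follows that
$$y_{k_{j+1}}>\frac1{8q}\ge\frac2{q^2}\ge\frac2{q_{j+2}},$$
and so $j+1$ is good.
\end{proof}

\begin{lemma}\label{le.elapsed}
There is $C>0$ such that $\sum_{i=0}^{k_j+2}\tau_i\le Cq_{j+1}$ for all large good $j$.
\end{lemma}

\begin{proof}
Write $k=k_j$, and take $j$ so large that $y_{-1}$ and $y_{-2}$ exceed $1/(4q_j)$. Then $y_k$ is the least of $y_{-2},\dots,y_k$. By the definition of $P$, the length $|P_{y_i}|$ is always one of $y_i$, $y_{i-1}$, $y_{i-2}$, and it equals $y_k$ for $i=k+1$ and $i=k+2$. Hence $|P_{y_i}|\ge y_k\ge2/q_{j+1}$ for $0\le i\le k+2$. By \eqref{eq.upper} and (R2), all these $i$ satisfy $\tau_i\le q_{j+1}$.

Moreover, $\tau_i\le q_j$ unless $|P_{y_i}|<2/q_j$. By \eqref{eq.bounded}, the points $y_{-2},\dots,y_k$ are at least $1/(C_0(4C_0q_j+2))$ apart. So at most $C_1$ of them lie in $(0,2/q_j)$, where $C_1$ depends only on $C_0$. There are therefore at most $3C_1$ exceptional values of $i$, and
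$$\sum_{i=0}^{k+2}\tau_i\le(4C_0q_j+3)\,q_j+3C_1q_{j+1}.$$
The result follows from $q_j^2\le q_{j+1}$.
\end{proof}

We can now prove Theorem~\ref{the.B}. For each large good $j$, the orbit spends at least $q_{j+1}/4$ consecutive iterates at height $\beta+y_{k_j}$, and at least $q_{j+1}/4$ at height $2\beta+y_{k_j}$. Both stays begin between the times $k_j$ and $Cq_{j+1}$. By Lemma~\ref{le.good}, the orbit lingers in each of the disjoint annuli
$$\T^1\times[\beta,3\beta/2]\quad\text{and}\quad\T^1\times[2\beta,5\beta/2].$$
Lemma~\ref{le.linger} shows that $(x,y)$ is historic.

\section{Persistence}\label{se.persistence}

We first study a family of piecewise translations of a rectangle in which four of the translations are horizontal. We then write those four as squares of glide reflections of the torus, so that they remain horizontal under perturbation.

\subsection{Maps of a rectangle}
For $a,b>0$, define $f_{a,b}:\R\to\R$ by
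$$
f_{a,b}(u)=
\begin{cases}
u+a,&\text{if }u\le0;\\
u-b,&\text{if }u>0.
\end{cases}
$$
Every orbit enters $(-b,a]$, in a time that is bounded on bounded sets. On this interval, seen as a circle of length $a+b$, the map is the rotation by $a$.

Divide $R=[-2,10]\times[-1,1]$ into three \emph{rooms}, given by $x<2$, $2\le x<6$ and $x\ge6$. In room $i$ we use the coordinate $u=x-4(i-1)\in[-2,2]$. The \emph{gate} $G_i$ is the part of room $i$ where $|u|\le w(y)$, with
$$
w(y)=
\begin{cases}
y,&\text{if }y>0;\\
1,&\text{if }y\le0.
\end{cases}
$$
Let $\Lambda\subset\R^8$ be the open set of parameters $(a,b,a',b',c_1,c_2,e_1,e_2)$ such that
$$a,b,a',b'>0,\quad a+b<1,\quad a'+b'<1,\quad c_1,c_2\in(-b,a),\quad e_1,e_2\in(-1,1).$$
For each of them, let $S$ translate the piece $Y_i$ by the vector $v_i$, where
$$
\begin{array}{llll}
Y_1=\{u<-w(y)\},& v_1=(a,0);\qquad& Y_2=\{u>w(y)\},& v_2=(-b,0);\\[2pt]
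Y_3=G_1,& v_3=(4+c_1,0);& Y_4=G_2,& v_4=(4+c_2,0);\\[2pt]
Y_5=G_3\cap\{y\le0\},& v_5=(e_1-8,a');\qquad& Y_6=G_3\cap\{y>0\},& v_6=(e_2-8,-b').
\end{array}
$$
The pieces $Y_1$ and $Y_2$ have a part in each room. The map $S$ sends $R$ into itself. Inside a room, a point keeps its height and its coordinate $u$ follows $f_{a,b}$ until it reaches the gate. Then it passes to the next room in cyclic order. The height changes only on passing from room 3 to room 1, when it is moved by $f_{a',b'}$.

Put $\ell=a+b$, $\ell'=a'+b'$, $\alpha=a/\ell$ and $\beta=a'/\ell'$. Discarding a null set of parameters, we assume that $\alpha$ and $\beta$ are irrational. For $c\in(-b,a]$ and $n\ge1$, set
$$d_n(c)=\min_{0\le k<n}|f_{a,b}^k(c)|.$$

\begin{lemma}\label{le.rooms}
The following statements hold.
\begin{enumerate}
\item Each stay in a room at height $y$ lasts at most $n_0+\Phi_\alpha(w(y))$ iterates, where $n_0$ depends only on $a$ and $b$.
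\item Let $i\in\{1,2\}$ and let $z\in G_i$ have height $y$, with $0<2y<d_n(c_i)$. Then $Sz,\dots,S^nz$ lie in room $i+1$ and satisfy $|u|\le1+y$.
\item $\Leb\{c\in(-b,a]: d_n(c)\le\epsilon\}\le2n\epsilon$ for all $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_0$ bound the time that $f_{a,b}$ takes to bring $[-2,2]$ into $(-b,a]$. The gate meets this circle in an arc of length $\min\{w(y),a\}+\min\{w(y),b\}\ge\ell\, w(y)$. This gives (1).

In (2), the point $Sz$ has coordinate $c_i+u_0$ with $|u_0|\le y$. For $k<n$, the number $f_{a,b}^k(c_i)+u_0$ has the sign of $f_{a,b}^k(c_i)$ and has modulus greater than $y$. By induction, it is the coordinate of $S^{k+1}z$.

Finally, (3) holds because $f_{a,b}$ preserves Lebesgue measure on $(-b,a]$.
\end{proof}

\begin{proposition}\label{pr.nomeasure}
For almost every parameter in $\Lambda$, the map $S$ has no invariant probability measure.
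\end{proposition}

\begin{proof}
Fix $a$ and $b$. We claim that $\sum_nd_n(c)=\infty$ for almost every $c\in(-b,a]$. Otherwise the sum is bounded on a set $E$ of measure $\gamma>0$. By Lemma~\ref{le.rooms}(3), we have $d_n>\gamma/(4n)$ on at least half of $E$. Hence $\int_Ed_n\ge\gamma^2/(8n)$ for every $n$, a contradiction. So we may assume that $\sum_nd_n(c_1)=\infty$.

Suppose that $\mu$ is an invariant probability measure. Every orbit visits $G_1$, so $\mu(G_1)>0$. The first return map to $G_1$ preserves $\mu|_{G_1}$, and by Kac's Lemma \cite{Kac} the return time $r$ satisfies $\int_{G_1}r\,d\mu\le1$. This return map acts on heights as $f_{a',b'}$. As $\beta$ is irrational, the second marginal of $\mu|_{G_1}$ is $\kappa$ times Lebesgue measure on $(-b',a']$, for some $\kappa>0$. Lemma~\ref{le.rooms}(2) now gives
$$\int_{G_1}r\,d\mu\ge\sum_{n\ge1}\mu\bigl(G_1\cap\{r>n\}\bigr)\ge\kappa\sum_{n\ge1}\min\{d_n(c_1)/2,\,a'\}=\infty,$$
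which is impossible.
\end{proof}

To study time averages we need an estimate for $\Phi_\alpha$: for $0<\epsilon\le1$ and $N>0$,
\begin{equation}\label{eq.weak}
\Leb\{\alpha\in(0,1):\Phi_\alpha(\epsilon)>N\}\le\frac4{\epsilon N}.
\end{equation}
This is trivial if $N<1$. Otherwise, take $j$ with $q_j\le N<q_{j+1}$. If $\Phi_\alpha(\epsilon)>N$, then $q_j<2/\epsilon$ by (R2), and $\|q_j\alpha\|<1/N$ by (R1). So $\alpha$ lies in one of the sets $\{\|q\alpha\|<1/N\}$ with $1\le q<2/\epsilon$, and each of these has measure at most $2/N$.

We also use the Kochen-Stone inequality \cite{KoS}: if $F_k$ are events with $\sum_k\PP(F_k)=\infty$, then
\begin{equation}\label{eq.KS}
\PP\Bigl(\limsup_k F_k\Bigr)\ge\limsup_{n\to\infty}\frac{\bigl(\sum_{k\le n}\PP(F_k)\bigr)^2}{\sum_{k,l\le n}\PP(F_k\cap F_l)}.
\end{equation}

\begin{proposition}\label{pr.historic}
For almost every parameter in $\Lambda$, the $S$-orbit of Lebesgue almost every point lingers in each of the sets $\{|x-4|\le3/2\}$ and $\{|x-8|\le3/2\}$.
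\end{proposition}

\begin{proof}
Every orbit reaches room 1 at a height in $(-b',a']$, and preimages of null sets are null. So it is enough to consider points of room 1 with height $y\in(-b',a']$. Such a point makes successive rounds of the three rooms, and round $k\ge0$ takes place at height $y_k=f_{a',b'}^k(y)$. Our estimates will not depend on $e_1$, $e_2$ or the initial value of $u$.

Fix $\ell,\ell'\in(0,1)$. Choose $\alpha$ uniformly in $(0,1)$, and then $c_1,c_2$ uniformly and independently in $(-b,a)$. Independently of these, choose $\beta$ uniformly in $(0,1)$, and then $y$ uniformly in $(-b',a']$. By Fubini's Theorem, it suffices to prove the conclusion almost surely. Below, $C$ denotes constants that depend only on $\ell$ and $\ell'$.

Let $\eta_k\in(0,1]$ represent $y/\ell'+k\beta$ modulo $1$. We have $y_k=\ell'\eta_k$ if $\eta_k\le\beta$, and $y_k\le0$ otherwise. In both cases
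\begin{equation}\label{eq.w}
w(y_k)\ge\ell'\eta_k.
\end{equation}
The pair $(\eta_0,\beta)$ is uniformly distributed on $\T^2$. For $i\ne k$, the pair $(\eta_i,\eta_k)$ is its image under a surjective endomorphism of $\T^2$. Hence the $\eta_k$ are uniform and pairwise independent, as in the metric theory of inhomogeneous approximation \cite[Chapter VII]{Ca}. The whole sequence $(\eta_k)$ is independent of $(\alpha,c_1,c_2)$.

For $k\ge16$, put $N_k=k\log k\log\log k$ and
$$E_k=\left\{\frac1{2N_k}<\eta_k\le\frac1{N_k}\right\}.$$
These events are pairwise independent and $\sum_k\PP(E_k)=\infty$. Given a large integer $M$, put $m_k=\lceil N_k/M\rceil$. Let $F_k$ be the event that $E_k$ occurs and
\begin{equation}\label{eq.Fk}
\sum_{i=0}^k\Phi_\alpha(\ell'\eta_i)\le2MN_k,\qquad \min\{d_{m_k}(c_1),d_{m_k}(c_2)\}>\frac2{N_k}.
\end{equation}

\medskip
\noindent\textbf{Step 1.} $\PP(F_k\mid E_k)\ge1-C/M$ for all large $k$.
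\smallskip

\noindent By Lemma~\ref{le.rooms}(3), the second condition in \eqref{eq.Fk} fails with conditional probability at most $C/M$. By \eqref{eq.weak}, the same bound holds for the event $\Phi_\alpha(\ell'\eta_k)>MN_k$.

To handle the terms with $i<k$, put $\rho=\lceil3\log_2k\rceil$ and
$$\xi_s=2^{-s}\,\Phi_\alpha(\ell'2^{-s}),\qquad 1\le s\le\rho.$$
From \eqref{eq.weak} we get $\PP(\xi_s>t)\le C/t$, and so $\EE\min\{\xi_s,\rho^2\}\le C\log\rho$. Conditionally on $E_k$, each $\eta_i$ with $i<k$ is still uniform and independent of $\alpha$. Thus, outside an event of conditional probability at most $C/\rho+k^{-2}$, we have $\xi_s\le\rho^2$ for all $s\le\rho$ and $\eta_i>2^{-\rho}$ for all $i<k$. In that case
$$\sum_{i<k}\Phi_\alpha(\ell'\eta_i)\le Z:=\sum_{i<k}\sum_{s=1}^\rho 1_{\{2^{-s}<\eta_i\le2^{1-s}\}}\,2^s\min\{\xi_s,\rho^2\}.$$
Now $\EE(Z\mid E_k)\le Ck\rho\log\rho\le CN_k$. By Markov's inequality, $\PP(Z>MN_k\mid E_k)\le C/M$. Since $C/\rho+k^{-2}\to0$, the assertion follows.

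\medskip
\noindent\textbf{Step 2.} Almost surely there is $M$ for which infinitely many $F_k$ occur.
\smallskip

\noindent Let $\sigma_n=\sum_{k\le n}\PP(E_k)$. Since $F_k\subset E_k$, pairwise independence shows that the denominator in \eqref{eq.KS} is at most $\sigma_n^2+\sigma_n$. By Step 1, we get $\PP(\limsup_kF_k)\ge(1-C/M)^2$. This bound tends to $1$ as $M\to\infty$.

\medskip
\noindent\textbf{Step 3.} Conclusion.
\smallskip

\noindent Fix an outcome and $M$ as in Step 2, and take a large $k$ for which $F_k$ occurs. Then $\eta_k\le1/N_k\le\beta$, so $0<y_k\le1/N_k$. By Lemma~\ref{le.rooms}(1), \eqref{eq.w} and \eqref{eq.Fk}, round $k$ ends no later than the time
$$3n_0(k+1)+6MN_k\le7MN_k.$$
It begins after time $k$. By Lemma~\ref{le.rooms}(2), during this round the orbit spends at least $N_k/M$ consecutive iterates in $\{|x-4|\le3/2\}$, and likewise in $\{|x-8|\le3/2\}$. So it lingers in both sets.
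\end{proof}

The two propositions and Lemma~\ref{le.linger} prove Corollary~\ref{co.D} for $d=2$. For $d>2$, take the product of $S$ with the identity of $[0,1]^{d-2}$.

\subsection{Maps of the torus}
We now prove Theorem~\ref{the.C}. After rescaling, we may work on $\R^2/(100\Z)^2$. This torus contains $R$ and the rectangles
$$B_i=[-5,13]\times[10i-2,10i+2],\qquad 1\le i\le4,$$
and these five sets are disjoint. We define the pieces and the allowed isometries in three groups.
\begin{enumerate}
\item For $1\le i\le4$, let $X_i=Y_i\cup B_i$ and
$$g_i(x,y)=(x+t_i,\,s_i-y),\qquad\text{where } (2t_i,0)=v_i\text{ and }|s_i-10i|<1.$$
\item For $i=5,6$, let $X_i=Y_i$ and let $g_i$ be the translation by $v_i$.
\item Cut the rest of the torus, along a grid of half-open unit squares, into pieces $X_7,\dots,X_m$. For $i\ge7$, let $g_i$ be any translation taking the closure of $X_i$ into the interior of $R$.
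\end{enumerate}
The partition does not depend on the parameters. The translations form a connected component of the isometry group of the torus, and so do the maps $(x,y)\mapsto(x+t,s-y)$. Hence, as the parameter of $S$ ranges over $\Lambda$ and the other choices vary, the tuples $(g_1,\dots,g_m)$ fill a nonempty open set $\mathcal U$. The parameter of $S$ is an invertible affine function of eight of the $2m$ coordinates of the tuple. So a null subset of $\Lambda$ corresponds to a null subset of $\mathcal U$.

For $i\le4$ we have $|t_i|<5/2$, and therefore $g_i(R)\subset B_i$. Also, $g_i^2$ is the translation by $v_i$. It follows that the first return map of $T$ to $R$ is $S$, with return time $1$ or $2$. Moreover, $g_i(B_i)\subset\{|y|\le3\}$ misses all four rectangles $B_1,\dots,B_4$. Thus every $T$-orbit enters $R$ within two steps.

An invariant probability measure for $T$ would give positive mass to $R$, and its normalized restriction to $R$ would be invariant under $S$. Proposition~\ref{pr.nomeasure} excludes this for almost every tuple in $\mathcal U$.

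Finally, when $z\in R$ has return time $2$, the first coordinate of $Tz$ is the midpoint of those of $z$ and $Sz$. Since return times are at most $2$, if an $S$-orbit lingers in one of the vertical strips of Proposition~\ref{pr.historic}, then the $T$-orbit lingers in the corresponding vertical annulus. The two annuli are disjoint. By Lemma~\ref{le.linger}, for almost every tuple in $\mathcal U$, almost every point of $R$ is historic for $T$. The same is then true of almost every point of the torus, and Theorem~\ref{the.C} is proved.

\section{Invariant probability measures}\label{se.ipm}

To prove Theorem~\ref{the.E}, we replace $T$ by a continuous map of a compact space, apply the Krylov-Bogolyubov Theorem there, and examine what happens if the resulting measure charges $D$. The continuous model is the usual one, obtained by recording itineraries; compare \cite{Go,Bu}. In dimension one, recurrence was used to control the mass of the discontinuities in \cite{Pi,Kr}.

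Let $\Gamma$ be the set of all compositions of one or more of the $g_i$. If $X=\T^d$, we take instead all lifts of these compositions to $\R^d$. In both cases $\Gamma$ is a countable semigroup of isometries of $\R^d$.

\begin{proposition}\label{pr.criterion}
The map $T$ has an invariant probability measure $\mu$ with $\mu(D)=0$ if one of the following conditions holds:
\begin{enumerate}
\item[(a)] the linear parts of the $g_i$ generate a finite group, and no nonzero translation in $\Gamma$ is parallel to a wall;
\item[(b)] $X\subset\R^d$, and no element of $\Gamma$ leaves invariant a nonempty affine subspace of a wall.
\end{enumerate}
\end{proposition}

\begin{proof}
The \emph{itinerary} of $z$ is the sequence $\omega(z)=(\omega_n)_{n\ge0}$ with $T^nz\in X_{\omega_n}$. Let $\widehat X$ be the closure of $\{(z,\omega(z)):z\text{ is regular}\}$ in $X\times\{1,\dots,m\}^{\mathbb N}$. It is compact and nonempty. The continuous map
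$$\widehat T\bigl(z,(\omega_n)_{n\ge0}\bigr)=\bigl(g_{\omega_0}z,(\omega_{n+1})_{n\ge0}\bigr)$$
sends $\widehat X$ into itself, so it preserves a probability measure $\nu$ on $\widehat X$. Let $\pi:\widehat X\to X$ be the projection and put $\mu=\pi_*\nu$.

If $(z,\omega)\in\widehat X$, then $z$ is in the closure of $X_{\omega_0}$. Hence $\pi\circ\widehat T=T\circ\pi$ outside $\pi^{-1}(D)$. If $\mu(D)=0$, it follows that $\mu$ is invariant under $T$, and we are done. So assume that $\mu(H)>0$ for some wall $H$. On the torus, we use the same letter for the projection of the wall.

\medskip
\noindent\textbf{Case (a).}
Let $K$ be the finite group generated by the linear parts $A_i$ of the $g_i$. The map
$$\bigl((z,\omega),A\bigr)\longmapsto\bigl(\widehat T(z,\omega),A_{\omega_0}A\bigr)$$
preserves the product of $\nu$ with the uniform measure on $K$. Apply the Poincar\'e Recurrence Theorem to $\pi^{-1}(H)\times\{I\}$. We obtain $(z,\omega)\in\widehat X$ and $n\ge1$ such that $g=g_{\omega_{n-1}}\circ\dots\circ g_{\omega_0}$ is a translation and both $z$ and $gz$ lie in $H$. On the torus, lift these two points to the wall, and lift $g$ so that it takes the first to the second. In either setting we have a translation in $\Gamma$ parallel to $H$. By hypothesis, $g$ is the identity.

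By the definition of $\widehat X$, some regular point $z'$ has an itinerary beginning with $\omega_0,\dots,\omega_{n-1}$. Then $T^nz'=gz'=z'$. The uniform measure on this periodic orbit is invariant and vanishes on $D$.

\medskip
\noindent\textbf{Case (b).}
Among the affine subspaces of $H$ with positive $\mu$-measure, choose one of least dimension and call it $F$. Almost every point of $\pi^{-1}(F)$ returns to this set under $\widehat T$. As $\Gamma$ is countable, there is $g\in\Gamma$ with $\mu(F\cap g^{-1}F)>0$. By the choice of $F$, we must have $F\cap g^{-1}F=F$, and so $gF=F$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{le.generic}
Let $G$ be the group of orientation preserving isometries of $\R^d$ and let $H$ be an affine hyperplane. For almost every tuple in $G^m$, no element of $\Gamma$ leaves invariant a nonempty affine subspace of $H$.
\end{lemma}

\begin{proof}
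It suffices to consider one word $g=g_{i_n}\circ\dots\circ g_{i_1}$, with $n\ge1$. Write $gz=Az+b$. We first show that the $d\times(d+1)$ matrix $(A-I\mid b)$ has rank $d$ for almost every tuple. Its minors are analytic functions on the connected manifold $G^m$, so it is enough to find one such tuple. Take all the $g_i$ equal to an isometry which rotates $\lfloor d/2\rfloor$ mutually orthogonal planes by irrational multiples of $\pi$ and, if $d$ is odd, translates the remaining axis by a nonzero amount. Its $n$-th power has the required property.

Assume that the rank is $d$. Since $A$ is orthogonal, we can write $b=v+(I-A)p$, where $v$ is the orthogonal projection of $b$ on $\ker(A-I)$. Then
$$g^kz=p+A^k(z-p)+kv,\qquad k\ge0.$$
Suppose that some forward $g$-orbit lies in $H$. If $v\ne0$, then $v$ is parallel to $H$. If $v=0$, the rank condition makes $A-I$ invertible. In this case $p$ is the unique fixed point of $g$, and the averages of the orbit converge to $p$, so $p\in H$.

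Let $\mathcal B$ be the Borel set of tuples of rank $d$ for which either $v$ is nonzero and parallel to $H$, or $v=0$ and $p\in H$. It remains to prove that $\mathcal B$ is null. Conjugating the whole tuple by $h\in G$ preserves the rank. It replaces $v$ by its image under the linear part of $h$ and, when $v=0$, it replaces $p$ by $h(p)$. So, for any fixed tuple, the set of $h$ which conjugate it into $\mathcal B$ is null. By Fubini's Theorem, $h^{-1}\mathcal Bh$ is null for almost every $h$. As conjugation is a diffeomorphism of $G^m$, the set $\mathcal B$ is null.
\end{proof}

We finish with the proof of Theorem~\ref{the.E}. In item (1), let $g_i$ be the translation by $b_i$. The elements of $\Gamma$ are the translations by $k+\sum_in_ib_i$, where the integers $n_i\ge0$ are not all zero, and where $k\in\Z^d$ on the torus and $k=0$ otherwise. For each choice of these integers, the vector is parallel to a wall only for a null set of $(b_1,\dots,b_m)$. So Proposition~\ref{pr.criterion}(a) applies to almost every tuple.

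Item (2) follows from Lemma~\ref{le.generic} and Proposition~\ref{pr.criterion}(b). In item (3), the linear parts belong to the finite group of orthogonal integer matrices. Condition (a) therefore applies, the countable set being that of the nonzero translation vectors in $\Gamma$. In item (4), the linear parts are $\pm1$ and the walls are points, so condition (a) always holds.

\end{document}
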